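\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\Ein}{\operatorname{Ein}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Almost primes and Erd\H os sums]{Almost primes and an exact formula for Erd\H os sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lichtman showed that the sum of $1/(n\log n)$ over the integers with exactly $k$ prime factors tends to 1, and Gorodetsky, Lichtman, and Wong found a secondary term of order $k^22^{-k}$. We determine all the remaining terms. There is one for each positive integer $m$. It is a constant times $m^{-k}$ unless $m$ is prime, when it has order $k^mm^{-k}$. Suitably truncated, this series gives the sum to within $k^{-k+o(k)}$. The full series diverges, but we prove that Gaussian summation recovers the exact value for every $k\ge1$.
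\end{abstract}

\maketitle

\section{Introduction}

For $k\ge1$, write $\N_k$ for the set of $k$-almost primes, the integers with $k$ prime factors counted with multiplicity, and $\N_k^*$ for its squarefree members. These sets are {\it primitive}, meaning that none of their elements divides another. In 1935, Erd\H os \cite{Erd} showed that the sums $f(A)=\sum_{n\in A}1/(n\log n)$ over primitive sets $A\ne\{1\}$ have a common upper bound. His conjecture that the primes give the maximum was proved by Lichtman \cite{LEPS}.

Banks and Martin \cite{BM} predicted that $f(\N_k)$ decreases with $k$, and the first two inequalities are due to Zhang \cite{Zh} and to Bayless, Kinlaw, and Klyve \cite{BKK}. Lichtman \cite{L} found that the sequence in fact has its minimum at $k=6$, and proved
\begin{align}\label{eq:L}
f(\N_k)=1+O_\epsilon(k^{\epsilon-1/2}),\qquad f(\N_k^*)=\frac6{\pi^2}+O_\epsilon(k^{\epsilon-1/2}).
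\end{align}
Gorodetsky, Lichtman, and Wong \cite{GLW} sharpened the first estimate to
\begin{align}\label{eq:GLW}
f(\N_k)=1-2^{-k}\big(ak^2+O(k\log(k+1))\big),\qquad a=0.0656\cdots.
\end{align}
They also treated the integers without prime factors up to a fixed $y\ge2$, with error $O_y(k^33^{-k})$. More recently, Alexeev et al.\ \cite{ABL} proved the Banks--Martin conjecture for sets of odd primes. Padhi \cite{Pad} estimated the error in \eqref{eq:GLW} explicitly and showed, with interval arithmetic, that $f(\N_k)<f(\N_{k+1})$ for all $k\ge6$.

The analogous sum for permutations with $k$ cycles is known exactly. As observed in \cite{GLW}, it equals $\zeta(k+1)=\sum_n n^{-1}\cdot n^{-k}$. In this article we find the corresponding formula for the integers, whose first two terms account for \eqref{eq:GLW}.

\section{Statement of results}

Throughout, $p,q$ denote primes, and $C$ denotes an absolute constant that may change from line to line. Consider the Euler products
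\begin{align*}
F(s,z)=\prod_p\Big(1-\frac z{p^s}\Big)^{-1},\qquad F^*(s,z)=\prod_p\Big(1+\frac z{p^s}\Big),\qquad F_p(s)=\prod_{q\ne p}\Big(1-\frac{p^s}{q^s}\Big)^{-1}.
\end{align*}
As we recall in Section \ref{sec:zeta}, there is an expansion
\begin{align*}
(s-1)^zF(s,z)=\sum_{m\ge0}G_m(z)(s-1)^m
\end{align*}
in which each $G_m$ is meromorphic on $\C$, with poles only at the primes. For a test function $h$ and an integer $n\ge1$, we define
\begin{align}\label{eq:T}
T_n[h]=\Res_{z=n}\frac{G_{n-1}(z)h(z)}{z(z-n)}\ +\ \mathbf 1_{n\text{ prime}}\,\fp\int_1^\infty F_n(s)h(n^s)\,ds.
\end{align}
Here $\fp$ is Hadamard's finite part. That is, as $r\to0^+$ the integral from $1+r$ equals a finite sum $\sum_{i,j\ge0}c_{ij}r^{-i}(\log r)^j$ plus $o(1)$, and its finite part is $c_{00}$. Our coefficients are
\begin{align*}
A_n(k)=n^k\,T_n[z^{-k}],\qquad A_n^*=\frac1n\Res_{s=1}F^*(s,n).
\end{align*}
If $n$ is not prime, then $T_n[h]=A_nh(n)$ and $A_n(k)=A_n$, where
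\begin{align*}
A_n=\frac{G_{n-1}(n)}n=\frac1n\Res_{s=1}F(s,n).
\end{align*}
In particular $A_1=1$ and $A_1^*=6/\pi^2$. Our first theorem extends \eqref{eq:L} and \eqref{eq:GLW} to every exponential order, uniformly in the number of terms.

\begin{theorem}\label{thm:exp}
For all integers $k,N\ge1$, we have
\begin{align*}
\Big|f(\N_k)-\sum_{n\le N}\frac{A_n(k)}{n^k}\Big|\ \le\ \frac{(CN)^N}{(N+\frac12)^k}\qquad\text{and}\qquad
\Big|f(\N_k^*)-\sum_{n\le N}\frac{A_n^*}{n^k}\Big|\ \le\ \frac{C^N}{(N+\frac12)^k}.
\end{align*}
\end{theorem}

For $k\ge2$, the choices $N=\lfloor k/\log k\rfloor$ and $N=k$ give the superexponentially small errors $(C\log k/k)^k$ and $(C/k)^k$, respectively. The coefficients at the primes have complete expansions of their own. Let
\begin{align*}
d_p=\Big(1-\frac1p\Big)^p\prod_{q\ne p}\Big(1-\frac pq\Big)^{-1}\Big(1-\frac1q\Big)^p\ \ne\ 0.
\end{align*}

\begin{theorem}\label{thm:prime}
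For each prime $p$ there are polynomials $Q_{p,j}$ of degree at most $j$ such that, for all $J\ge1$ and $k\ge2$,
\begin{align*}
A_p(k)=\sum_{0\le j<J}k^{p-j}Q_{p,j}(\log k)+O_{p,J}\big(k^{p-J}(\log k)^J\big),\qquad Q_{p,0}=\frac{(-\log p)^{p-1}d_p}{p\cdot p!}.
\end{align*}
\end{theorem}

Thus $a=-Q_{2,0}$, and $f(\N_k)-1-A_2(k)2^{-k}\sim Q_{3,0}k^33^{-k}$. The first few terms already show that the error in \eqref{eq:GLW} is sharp, as was suggested in \cite{GLW}.

\begin{corollary}\label{cor:first}
For $k\ge2$, we have
\begin{align*}
f(\N_k)=1-\frac a{2^k}\Big(k^2-4k\log k+bk+O\big((\log k)^2\big)\Big),\qquad f(\N_k^*)=\frac6{\pi^2}+\frac{A_2^*}{2^k}+O(3^{-k}),
\end{align*}
where $b\approx1.34$ and $A_2^*\approx0.567$ are given in \eqref{eq:b} and \eqref{eq:A2}.
\end{corollary}

One would like to let $N\to\infty$ in Theorem \ref{thm:exp} and obtain a convergent series, as for permutations. This turns out to be impossible.

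\begin{theorem}\label{thm:div}
We have $|A_n|=n^ne^{O(n)}$ for infinitely many composite $n$. In particular, the series $\sum_nA_n(k)n^{-k}$ diverges for every $k$.
\end{theorem}

Comparing $N=n-1$ with $N=n$, we see that the factor $(CN)^N$ in Theorem \ref{thm:exp} is optimal up to the value of $C$. Nevertheless the series can be summed, and its sum is exactly $f(\N_k)$.

\begin{theorem}\label{thm:exact}
Let $1<\alpha\le2$. For every $k\ge1$, we have
\begin{align*}
f(\N_k)\ =\ \lim_{\delta\to0^+}\ \sum_{n\ge1}T_n\big[z^{-k}e^{-\delta z^\alpha}\big],
\end{align*}
and the series converges absolutely for each $\delta>0$.
\end{theorem}

The condition $\alpha>1$ is necessary, since otherwise the terms are unbounded by Theorem \ref{thm:div}.

Our starting point is the zeta function method of Cohen \cite{Cohen} and Lichtman \cite{L}. The idea of expanding $(s-1)^zF(s,z)$ at $s=1$ and applying Cauchy's formula in $z$ is from \cite{GLW}, where it is carried out to first order. We integrate over $s$ first, and continue the resulting function of $z$ to a slit plane, in the spirit of singularity analysis \cite{FO}. Theorem \ref{thm:exact} rests on showing that this function grows only logarithmically outside a sector. The summation method is a form of the classical Abelian means \cite{Hardy}.

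Besides the infinitude of primes $p\equiv1\pmod3$, we use only the estimates of Chebyshev and Mertens \cite[\S2.2]{MV}: for $x\ge2$, we have $\pi(2x)-\pi(x)\asymp x/\log x$ and
\begin{align*}
\sum_{p\le x}\frac{\log p}p=\log x+O(1),\qquad\sum_{p\le x}\log\Big(1-\frac1p\Big)=-\gamma-\log\log x+O\Big(\frac1{\log x}\Big).
\end{align*}

\section{Zeta function method in the complex plane}\label{sec:zeta}

We always write $s=1+u$ and $\sigma=\Re s$. The identity $u\zeta(s)=s(1-u\int_1^\infty\{x\}x^{-s-1}dx)$ shows that $u\zeta(s)\ne0$ for $|u|<1/2$, and we take its logarithm to vanish at $u=0$. In this disc, set
\begin{align}\label{eq:G}
G(u,z)=\big(u\zeta(s)\big)^z\prod_p(1-zp^{-s})^{-1}(1-p^{-s})^z.
\end{align}
For large $p$ the factors are $1+O(p^{-2\sigma})$, locally uniformly. So $G$ is holomorphic and nonzero, apart from poles where $z=p^s$. We have $F(s,z)=u^{-z}G(u,z)$ for $\Re u>0$, and this continues $F$ around $s=1$. The $G_m(z)$ are the Taylor coefficients of $G$ at $u=0$. Near $(u,z)=(0,p)$ we may write
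\begin{align}\label{eq:H}
G(u,z)=\frac{H_p(u,z)}{1-zp^{-s}},\qquad H_p\text{ holomorphic},\quad H_p(0,p)=d_p.
\end{align}
Hence $F_p(s)=u^{-p}\exp(-p(p^u-1)\log u)H_p(u,p^s)$ for small $u>0$. Expanding, for each $M>p$ we obtain
\begin{align}\label{eq:Fp}
F_p(1+u)=\sum_{0\le m<M}u^{m-p}R_{p,m}(\log u)+O_{p,M}(u^{M-p-1/2}),
\end{align}
where $R_{p,m}$ is a polynomial of degree at most $m$, and $R_{p,0}=d_p$. So the finite parts in \eqref{eq:T} exist for the functions $h$ that we use. Note that $|F_p(s)|$ decreases for $s>1$, factor by factor. In particular \eqref{eq:Fp} holds for all $u>0$. We also record the trivial bound
\begin{align}\label{eq:tail}
F(s,z)-1,\ F^*(s,z)-1\ \ll\ |z|2^{-\sigma}\qquad\text{for}\quad 2^\sigma\ge4\max(1,|z|).
\end{align}

Since $1/(n\log n)=\int_1^\infty n^{-s}ds$, for $|z|<1$ we have
\begin{align}\label{eq:Phi}
\Phi(z):=\sum_{k\ge1}f(\N_k)z^k=\int_1^\infty\big(F(s,z)-1\big)\,ds,
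\end{align}
and the integral converges whenever $\Re z<1$. Integrating termwise over $0<u<r$ gives
\begin{align}\label{eq:cont}
\Phi(z)=\sum_{m\ge0}\frac{G_m(z)\,r^{m+1-z}}{m+1-z}-r+\int_{1+r}^\infty\big(F(s,z)-1\big)\,ds,
\end{align}
for any $0<r<1/2$ such that $G(\cdot,z)$ has no pole in $|u|\le r$. The right side makes sense for all $z\notin\{1\}\cup[2,\infty)$. Its derivative in $r$ vanishes, and $r$ may be chosen locally uniformly in $z$. Thus \eqref{eq:cont} continues $\Phi$ holomorphically to this slit domain.

The following proposition evaluates the contribution of the slit.

\begin{proposition}\label{prop:contour}
Let $X=N+\frac12$ with $N\ge1$ an integer, and put $s_p=\log X/\log p$. Let $D$ be the annulus $\frac12<|z|<X$, or its intersection with the sector $|\arg z|<\pi/6$. If $h$ is holomorphic on a neighborhood of $\overline D$, then
\begin{align*}
-\frac1{2\pi i}\int_{\partial D}\Phi(z)h(z)\frac{dz}z=\sum_{n\le N}\Res_{z=n}\frac{G_{n-1}(z)h(z)}{z(z-n)}+\sum_{p\le N}\fp\int_1^{s_p}F_p(s)h(p^s)\,ds.
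\end{align*}
\end{proposition}

\begin{proof}
Here implied constants may depend on $D$ and $h$. The compact set $\partial D$ contains no prime, so for some $r_0>0$ we have $G_m(z)\ll r_0^{-m}$ on $\partial D$. We insert \eqref{eq:cont} with $r$ small. The terms $m\ge N$ contribute $O(r^{1/2})$, and the constant $-r$ contributes zero.

For fixed $r$, the integrand in \eqref{eq:cont} is $O(2^{-s}+\sum_{p\le N}|z-p^s|^{-1})$. This is integrable over $[1+r,\infty)\times\partial D$, because $\partial D$ crosses the real axis transversally at $X$. So we may integrate over $z$ first. The residue of $F(s,z)h(z)/z$ at $z=p^s$ is $-F_p(s)h(p^s)$, and this pole lies in $D$ just when $s<s_p$. Therefore the left side in the proposition equals
\begin{align}\label{eq:withr}
\sum_{0\le m<N}\sum_{n\le N}\Res_{z=n}\frac{G_m(z)h(z)\,r^{m+1-z}}{z(z-m-1)}+\sum_{p\le N}\int_{1+r}^{s_p}F_p(s)h(p^s)\,ds+O(r^{1/2}).
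\end{align}
Write $r^{m+1-z}=r^{m+1-n}e^{-(z-n)\log r}$. Then the $(m,n)$ term is $r^{m+1-n}$ times a polynomial in $\log r$, whose constant coefficient is the residue with the power of $r$ omitted. As \eqref{eq:withr} is independent of $r$, it equals the coefficient of $r^0(\log r)^0$ in its expansion at $r=0$. This selects the terms $m=n-1$ and the finite parts of the integrals, as claimed.
\end{proof}

Next we estimate $G$ for large $z$. Let $\Ein(v)=\int_0^v(1-e^{-t})\,dt/t$, an entire function.

\begin{lemma}\label{lma:G}
Fix $V\ge1$. Let $X=|z|$ be large in terms of $V$, and put $L=\log X$, $Y=e^{V+1}X$. For $u=v/L$ with $|v|\le V$, we have
\begin{align*}
G(u,z)\prod_{p\le Y}(1-zp^{-s})=\exp\Big(z\big(\Ein(v)-\gamma-\log L\big)+O_V(X/L)\Big).
\end{align*}
\end{lemma}

\begin{proof}
For $p>Y$ we have $|zp^{-s}|\le XY^{V/L-1}\le1/2$. So by \eqref{eq:G} the left side is
\begin{align*}
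\exp\Big(zB(u)+\sum_{p>Y}\sum_{j\ge2}\frac{z^j-z}{jp^{js}}\Big),\qquad B(u):=\log\big(u\zeta(s)\big)+\sum_{p\le Y}\log(1-p^{-s}).
\end{align*}
The double sum is $\ll X^2\sum_{p>Y}p^{-2\sigma}\ll_VX/L$. By Mertens' estimates and partial summation, $B(0)=-\gamma-\log L+O_V(1/L)$ and
\begin{align*}
B'(u)=\sum_{p\le Y}\frac{\log p}{p^{1+u}}+O(1)=\int_0^Le^{-ut}\,dt+O_V(1)=\frac{1-e^{-v}}u+O_V(1).
\end{align*}
Integrating gives $B(u)-B(0)=\Ein(v)+O_V(1/L)$.
\end{proof}

\section{Asymptotic behavior to all orders}

We begin with bounds on the circles in Proposition \ref{prop:contour}.

\begin{lemma}\label{lma:circle}
Let $X=N+\frac12$ with $N\ge1$ an integer. Then
\begin{align*}
|\Phi(Xe^{i\theta})|\le(CX)^X|\theta|^{-1/2}\quad(0<|\theta|\le\pi),\qquad |F_p(s)|\le(CX)^X\quad(p\le N,\ s\ge s_p).
\end{align*}
\end{lemma}

\begin{proof}
Let $z=Xe^{i\theta}$ and $L=\log X$. We use \eqref{eq:cont} with $r=c/(XL)$, for a small absolute constant $c>0$. First we claim that
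\begin{align}\label{eq:Gdisc}
|G(u,z)|\le e^{O(X)}L^{-\Re z}\qquad\text{for}\quad|u|\le2r.
\end{align}
For bounded $X$ this holds by compactness. For large $X$, apply Lemma \ref{lma:G} with $V=1$. Each of the $O(X/L)$ primes $p\le Y$ has $|p^s-p|\le1/4$, so that $|z-p^s|\ge1/4$ and $|1-zp^{-s}|^{-1}\ll X$. This gives \eqref{eq:Gdisc}. By Cauchy's estimate and $|m+1-z|\ge1/2$, the series in \eqref{eq:cont} has modulus at most $e^{O(X)}(rL)^{-\Re z}\le(CX)^X$.

Now let $s\ge1+r$ be real. The primes $p>2X$ contribute at most $\exp(X\sum_{p>2X}p^{-1-r}+O(X))$ to $|F(s,z)|$, and
\begin{align*}
\sum_{p>2X}p^{-1-r}\le\log\zeta(1+r)-\sum_{p\le2X}p^{-1-r}=\log(1/r)-\log L+O(1)=L+O(1).
\end{align*}
The numbers $p^s$ are spaced at least 1 apart. So with at most one exception, the $O(X/L)$ primes $p\le2X$ have $|X-p^s|\ge1/2$, and then $|1-zp^{-s}|^{-1}\ll X$. Thus after deleting the exceptional factor, $F(s,z)$ has modulus at most $(CX)^X$. Taking $z=X$ and $s=s_p\ge1+1/(2XL)$ bounds $F_p(s_p)$. The second assertion follows, since $|F_p|$ decreases.

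Restoring the exceptional factor, and using $|z-x|\gg|\theta|^{1/2}|X-x|^{1/2}$ for $x>0$, we get
\begin{align*}
|F(s,z)|\le(CX)^X|\theta|^{-1/2}\Big(1+\sum_{p^s\le2X}|X-p^s|^{-1/2}\Big).
\end{align*}
Each term of the sum has integral $O(1)$ with respect to $s$. We use this bound for $2^s\le4X$ and \eqref{eq:tail} thereafter, which proves the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Apply Proposition \ref{prop:contour} to the annulus, with $h(z)=z^{-k}$. The inner circle gives $f(\N_k)$, and so
\begin{align*}
f(\N_k)-\sum_{n\le N}\frac{A_n(k)}{n^k}=\frac1{2\pi i}\int_{|z|=X}\Phi(z)\frac{dz}{z^{k+1}}-\sum_{p\le N}\int_{s_p}^\infty F_p(s)p^{-ks}\,ds.
\end{align*}
Since $p^{s_p}=X$, Lemma \ref{lma:circle} bounds the right side by $(CN)^NX^{-k}$.

In the squarefree case, $G^*(u,z):=u^zF^*(s,z)=1/G(u,-z)$ is holomorphic for $|u|<1/2$ and all $z$. So the analogue of \eqref{eq:cont} continues $\Phi^*(z)=\sum_{k\ge1}f(\N_k^*)z^k$ meromorphically to $\C$. Its only singularities are at most simple poles at the integers $n\ge1$, with residues $-nA_n^*$. By the residue theorem, it suffices to show $|\Phi^*(z)|\le C^X$ on $|z|=X$, and we may assume $X$ is large.

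Take $r=1/L$. Lemma \ref{lma:G}, applied at $-z$ with $V=2$, gives $|G^*(u,z)|\le e^{O(X)}L^{-\Re z}$ for $|u|\le2r$. So the series is at most $e^{O(X)}$. For real $s\ge1+r$ we have
\begin{align*}
|F^*(s,z)|\le F^*(1+r,X)=L^XG^*(r,X)\le e^{O(X)}.
\end{align*}
Together with \eqref{eq:tail}, this bounds the integral and completes the proof.
\end{proof}

\subsection{The terms at the primes}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
By \eqref{eq:H}, the function $G_{p-1}$ has a pole of order $p$ at $z=p$, with leading part $d_p(-\log p)^{p-1}(1-z/p)^{-p}$. Also
\begin{align*}
p^kz^{-k-1}=\frac1p\sum_{j\ge0}\binom{k+j}j(1-z/p)^j.
\end{align*}
Hence the residue in \eqref{eq:T} contributes to $A_p(k)$ a polynomial in $k$ with leading term $Q_{p,0}k^p$.

With $\kappa=k\log p$, the rest of $A_p(k)$ is $\fp\int_0^\infty F_p(1+u)e^{-\kappa u}\,du$. We insert \eqref{eq:Fp}, whose error term contributes $O(k^{p-M-1/2})$. For the main terms,
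\begin{align*}
\int_r^\infty u^{m-p}(\log u)^ie^{-\kappa u}\,du=\kappa^{p-m-1}\int_{\kappa r}^\infty t^{m-p}(\log t-\log\kappa)^ie^{-t}\,dt.
\end{align*}
When $\int_\rho^\infty t^{m-p}(\log t)^le^{-t}\,dt$ is expanded at $\rho=0$, the coefficient of $\rho^0$ is a polynomial in $\log\rho$ of degree at most $l+1$. So the $m$th term of \eqref{eq:Fp} contributes $k^{p-m-1}$ times a polynomial in $\log k$ of degree at most $m+1$. Taking $M>\max(p,J)$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:first}]
Let $\ell=\log2$ and $H=H_2$, so that $a=d_2\ell/4$. By \eqref{eq:G}, the logarithmic derivatives of $H$ at $(0,2)$, in $u$ and in $z$ respectively, are
\begin{align*}
\eta_1=2\Big(\gamma+\ell-\sum_{p>2}\frac{\log p}{(p-1)(p-2)}\Big),\qquad\eta_2=-\ell+\sum_{p>2}\Big(\frac1{p-2}+\log\Big(1-\frac1p\Big)\Big).
\end{align*}
By \eqref{eq:H}, we have $G_1(z)=-2\,\partial_uH(0,z)/(z-2)-2\ell zH(0,z)/(z-2)^2$. So the residue contributes
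\begin{align*}
d_2\Big(-\frac\ell4k(k+1)+\ell\eta_2k+\frac{\eta_1}2k\Big)+O(1)
\end{align*}
to $A_2(k)$. Integration by parts gives $\fp\int_0^\infty u^{-2}e^{-\kappa u}\,du=\kappa(\log\kappa+\gamma-1)$, so the finite part contributes $d_2\ell k(\log(k\ell)+\gamma-1)+O((\log k)^2)$. Theorem \ref{thm:exp} with $N=2$ now gives the first estimate, where
\begin{align}\label{eq:b}
b=5-4(\gamma+\log\ell+\eta_2)-2\eta_1/\ell.
\end{align}
The second estimate is Theorem \ref{thm:exp} with $N=3$, and logarithmic differentiation shows
\begin{align}\label{eq:A2}
A_2^*=\frac12\partial_uG^*(0,2)=\Big(\gamma+3\sum_p\frac{\log p}{(p-1)(p+2)}\Big)\prod_p\Big(1-\frac3{p^2}+\frac2{p^3}\Big).
\end{align}
This proves the corollary.
\end{proof}

For comparison, $A_2^*2^{-20}\approx5.40\times10^{-7}$, which agrees with the value of $f(\N_{20}^*)-6/\pi^2$ computed in \cite{L}.

\subsection{Divergence}

\begin{proof}[Proof of Theorem \ref{thm:div}]
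Let $p\equiv1\pmod3$ be a large prime, $n=p+1$, and $L=\log n$. As $n$ is even and $3\mid n+1$, every prime $q\ne p$ has $|q-n|\ge3$. Put $u_0=L/\log p-1\sim1/(nL)$, and write
\begin{align*}
G(u,n)=\frac{K(u)}{1-p^{u_0-u}}.
\end{align*}
We apply Lemma \ref{lma:G} with $z=n$, $V=1$, and $|u|\le2u_0$, so that $n\Ein(v)\ll1$. For $q\le Y$ we have $|nq^{-u}-n|\le2+o(1)\le5/2$. Hence $|1-nq^{-s}|\asymp|q-n|/q$ if also $q\ne p$. It follows that $K$ is holomorphic on $|u|\le2u_0$, and there
\begin{align*}
|K(u)|=We^{O(n/L)},\qquad W:=(e^\gamma L)^{-n}\prod_{q\le Y,\ q\ne p}\frac q{|q-n|}.
\end{align*}
The product has $O(n/L)$ factors, all in $[1/Y,Y]$, so $W=L^{-n}e^{O(n)}$. By the residue theorem,
\begin{align*}
nA_n=\Res_{u=0}\frac{G(u,n)}{u^n}=-\frac{K(u_0)}{u_0^n\log p}+\frac1{2\pi i}\int_{|u|=2u_0}\frac{K(u)}{1-p^{u_0-u}}\,\frac{du}{u^n}.
\end{align*}
On the circle we have $|1-p^{u_0-u}|\gg u_0\log p$, so the ratio of the integral to the first term is at most $2^{-n}e^{O(n/L)}$ in modulus. Therefore $|A_n|=Wu_0^{-n}e^{O(n/L)}=n^ne^{O(n)}$.
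\end{proof}

\section{An exact formula for every $k$}

Theorem \ref{thm:div} reflects the rapid growth of $\Phi$ near the positive axis. Away from that axis the behavior is very different.

\begin{proposition}\label{prop:sector}
For $\pi/6\le|\arg z|\le\pi$, we have $\Phi(z)\ll\log(2+|z|)$.
\end{proposition}

We first deduce the exact formula.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\Gamma$ be the contour that comes in from infinity along $\arg z=-\pi/6$, follows the circle $|z|=1/2$ through $z=1/2$, and leaves along $\arg z=\pi/6$. By Proposition \ref{prop:sector} and $k\ge1$, we may deform the circle $|z|=1/2$ in Cauchy's formula to $\Gamma$. Let $h_\delta(z)=z^{-k}e^{-\delta z^\alpha}$. Since $\Re z^\alpha\ge|z|^\alpha/2$ for $|\arg z|\le\pi/6$, dominated convergence gives
\begin{align}\label{eq:Gamma}
f(\N_k)=\frac1{2\pi i}\int_\Gamma\Phi(z)\frac{dz}{z^{k+1}}=\lim_{\delta\to0^+}I_\delta,\qquad I_\delta:=\frac1{2\pi i}\int_\Gamma\Phi(z)h_\delta(z)\frac{dz}z.
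\end{align}
Now apply Proposition \ref{prop:contour} to the sector, with $h=h_\delta$. The contour $-\partial D$ consists of the part of $\Gamma$ in $|z|\le X$ and an arc of $|z|=X$. We bound the arc and the integrals over $s\ge s_p$ by Lemma \ref{lma:circle}, and the rest of $\Gamma$ by Proposition \ref{prop:sector}. This yields
\begin{align*}
\Big|I_\delta-\sum_{n\le N}T_n[h_\delta]\Big|\le(CX)^Xe^{-\delta X^\alpha/2},\qquad X=N+\tfrac12.
\end{align*}
As $\alpha>1$, the right side is summable over $N$. So $\sum_nT_n[h_\delta]$ converges absolutely to $I_\delta$, and the theorem follows from \eqref{eq:Gamma}.
\end{proof}

\subsection{Growth outside a sector}
The idea is to move the path of integration so that $zp^{-s}$ is nearly negative whenever its modulus is near 1. We shall use the exponential integral $E(v)=\Ein(v)-\gamma-\log v$. Recall that $E'(v)=-e^{-v}/v$, and that on the principal branch
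\begin{align}\label{eq:E}
E(v)=e^{-v}\int_0^\infty\frac{e^{-t}}{v+t}\,dt.
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:sector}]
By continuity and conjugation, we may assume that $z=Xe^{i\theta}$ with $X$ large and $\pi/6\le\theta\le\pi$. If $\theta\ge\pi/2$, then $|F(s,z)|\le1$ for real $s>1$, and the result follows from \eqref{eq:tail} and \eqref{eq:Phi}. So suppose $\theta\le\pi/2$, and put $\lambda=\pi-\theta$, $L=\log X$, $v=uL$. Consider the consecutive paths
\begin{align*}
\mathcal C_1&:\quad v=\tfrac12e^{i\phi},\qquad-5\pi/2\le\phi\le-\pi/2,\\
\mathcal C_2&:\quad v=-iy,\qquad1/2\le y\le\lambda,\\
\mathcal C_3&:\quad s=\sigma(1-i\lambda/L),\qquad\sigma\ge1,
\end{align*}
where on $\mathcal C_1$ we take $F=u^{-z}G$ with $\arg u=\phi$.

First we move the path. A solution of $p^s=z$ has $\Im s/\sigma=(\theta+2\pi j)/L$ for some integer $j$. So $G$ has no pole in the disc $|v|\le1/2$, because $1/2<\pi/6$. Likewise $F$ is holomorphic at all $s\ne1$ with $\sigma\ge1$ and $-\lambda/L\le\Im s/\sigma\le0$. We take $r=1/(2L)$ in \eqref{eq:cont} and rotate $r$ clockwise to $u_1=-i/(2L)$, which does not change the value. By Cauchy's theorem and \eqref{eq:tail}, the integral may then be taken along $\mathcal C_2\cup\mathcal C_3$. Since
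\begin{align*}
\int_{\mathcal C_1}u^{m-z}\,du=(1-e^{2\pi iz})\frac{u_1^{m+1-z}}{m+1-z},
\end{align*}
we obtain
\begin{align*}
\Phi(z)=\frac1{1-e^{2\pi iz}}\int_{\mathcal C_1}F(s,z)\,ds-u_1+\int_{\mathcal C_2\cup\mathcal C_3}\big(F(s,z)-1\big)\,ds.
\end{align*}
Here $|e^{2\pi iz}|\le e^{-\pi X}$. The range $2^\sigma\ge4X$ contributes $O(1)$ by \eqref{eq:tail}, and the rest of the path has length $O(L)$. It therefore suffices to show that $F\ll1$ on all three paths.

Second, we treat the part of $\mathcal C_3$ with $\sigma\ge1+x_0/L$, for a large absolute constant $x_0$. Writing $t_p=\sigma\log p-L$, we have
\begin{align*}
w_p:=zp^{-s}=-e^{-t_p}e^{i\lambda t_p/L}.
\end{align*}
If $t_p<-L/3$, then $|w_p|\ge2$, so $|1-w_p|\ge1$. If $|t_p|\le L/3$, then $|1-w_p|\ge1+e^{-t_p}/2$, and for $t_p>0$ this is at least $\exp(e^{-t_p}/3)$. If $t_p>L/3$, then $|1-w_p|\ge\exp(-2e^{-t_p})$. Combining these,
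\begin{align}\label{eq:S}
\log|F(s,z)|\le\frac{7S(4/3)-S(1)}3,\qquad S(\beta):=X\sum_{p^\sigma>X^\beta}p^{-\sigma}.
\end{align}
For $\sigma\ge4$, let $y=X^{4/(3\sigma)}\le X^{1/3}$. Then $S(4/3)\le X\sum_{n>y}n^{-\sigma}\le2Xy^{1-\sigma}\le2$, so $F\ll1$. For $1<\sigma\le4$ and $y\ge2$, Chebyshev's bounds on dyadic intervals give
\begin{align*}
\sum_{p>y}p^{-\sigma}\asymp\int_y^\infty\frac{dt}{t^\sigma\log t}=E\big((\sigma-1)\log y\big),
\end{align*}
with absolute constants. Put $\xi=(\sigma-1)L/\sigma\ge x_0/4$. Since $E(\xi)=\int_1^\infty e^{-\xi t}\,dt/t$, we find
\begin{align*}
\frac{S(4/3)}{S(1)}\ll\frac{E(4\xi/3)}{E(\xi)}\le e^{-\xi/3}\le e^{-x_0/12}.
\end{align*}
We fix $x_0$ so that the left side is at most $1/7$. Then $|F|\le1$ by \eqref{eq:S}.

Third, on the remainder of the path we have $|v|\le V:=x_0+4$ and $-\lambda-o(1)\le\Im v\le1/2$. We apply Lemma \ref{lma:G}. For $p\le Y$, the number $zp^{-s}$ has argument
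\begin{align*}
\theta-\frac{\log p}L\Im v\ \in\ \Big[\frac\pi6-\frac12-o(1),\ \pi+o(1)\Big],
\end{align*}
so $|1-zp^{-s}|\gg1$. As there are $O(X/L)$ such primes, and $u^{-z}=\exp(z\log L-z\log v)$,
\begin{align*}
\log|F(s,z)|\le X\psi(v)+O(X/L),\qquad\psi(v):=\Re\big(e^{i\theta}E(v)\big).
\end{align*}
It remains to bound $\psi$ above by a negative absolute constant. On $\mathcal C_1$, we use $|\Ein(v)|\le e^{|v|}-1$ and $\phi\sin\theta\le-\pi/4$ to get
\begin{align*}
\psi(v)\le(e^{1/2}-1)+(\log2-\gamma)\cos\theta+\phi\sin\theta<0.649+0.116-0.785=-0.02.
\end{align*}
The remaining part of $\mathcal C_3$ lies within $O(1/L)$ of the segment $v=x-i\lambda$, $0\le x\le x_0$. There $e^{i\theta-v}=-e^{-x}$, so by \eqref{eq:E},
\begin{align*}
\psi(x-i\lambda)=-e^{-x}\int_0^\infty\frac{(x+t)e^{-t}}{(x+t)^2+\lambda^2}\,dt.
\end{align*}
This is negative, and bounded away from zero by compactness. Finally, on $\mathcal C_2$ we have
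\begin{align*}
\frac d{dy}\psi(-iy)=-\frac{\cos(\theta+y)}y,\qquad0<\theta+y\le\pi.
\end{align*}
The derivative can change sign only from negative to positive. So $\psi$ is largest at an endpoint of $\mathcal C_2$, and both endpoints have been treated. Thus $|F|\le1$ on this part of the path for large $X$, which completes the proof.
\end{proof}

\subsection{Open questions}
We have not obtained a squarefree analogue of Theorem \ref{thm:exact}, nor decided whether $\sum_nA_n^*n^{-k}$ converges. The argument above does not apply, since the small primes that make $F$ small on $\mathcal C_3$ make $F^*$ large. Theorem \ref{thm:exp} gives $|A_n^*|\le C^n$, and it would be interesting to find the true size of these coefficients. One may also ask whether $A_n\ne0$ for every composite $n$.

\end{document}
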